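\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=$(\roman*)$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

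\title{Optimal torsion bounds for twists of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field with absolute ramification index $e$ and residue field of order $q$. We determine all possible orders of rational torsion points on the twists of abelian varieties with good reduction over $K$ by non-trivial irreducible rational representations of totally ramified Galois groups. In particular, $p^n$ is such an order if and only if $\varphi(p^n)\le qe$. For each individual representation we find the exact value of $e$ from which points of order $p$ can occur. We do the same for points of order $p^n$ when the representation is tame or its image is a cyclic $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime and let $K$ be a finite extension of $\Q_p$, with normalized valuation $v$ and residue field $k$. Put $e=v(p)$ and $q=|k|$. For an abelian variety $A/K$ the group $A(K)_{\tors}$ is finite. When $A/K$ has potentially good reduction, Clark and Xarles \cite{CX} bound this group in terms of $K$ and $\dim A$. No bound on its exponent can be independent of the dimension, even for good reduction. We will see that this changes after a ramified twist.

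Let $L/K$ be a totally ramified finite Galois extension with group $G$ and let $\rho$ be a non-trivial irreducible rational representation of $G$. Write $\Q[G]_\rho$ for the $\rho$-isotypic component of $\Q[G]$ and put $I_\rho=\Q[G]_\rho\cap\Z[G]$. Following Mazur, Rubin, and Silverberg \cite{MRS}, the $\rho$-twist of $A/K$ is the abelian variety
$$A_\rho=I_\rho\otimes_{\Z}A.$$
For $[L:K]=2$ it is the usual quadratic twist. We say that a positive integer $N$ \emph{occurs for $\rho$} if $A_\rho(K)$ contains a point of order $N$ for some $A/K$ with good reduction.

\begin{question}
Which integers occur for some pair $(L,\rho)$? Which occur for a given pair?
\end{question}

The closest earlier result is due to Melistas \cite[Theorem 1.1]{Mel}. For $p>2$ and $A/K$ simple with good reduction, it states that $A_\rho(K)$ has no point of order $p$ if
\begin{equation}\label{eq:mel}
e<\frac{p-1}{[L:K]},
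\end{equation}
and it bounds the other prime orders in terms of the dimension. Condition \eqref{eq:mel} forces $e<p-1$ and forces $L/K$ to be tame. Still for $e<p-1$, Ozeki and Yoshida \cite[Theorem 2.9]{OY} recently showed that a semistable abelian variety gains no torsion in a totally ramified Galois $p$-extension. For arbitrary $e$, the classical formal group estimate over $L$ gives $\varphi(p^n)\le e[L:K]$ for points of order $p^n$ in the kernel of reduction, where $\varphi$ is Euler's function. This bound grows with $L$. We also refer to \cite{Bon} and \cite{Liu} for the related problem of detecting good reduction on a finite torsion subgroup.

Our main result has no hypothesis on $p$, $e$, or $[L:K]$, and it is optimal for every field $K$.

\begin{theorem}\label{thm:main}
Let $K$ be a finite extension of $\Q_p$. Let $A/K$ be an abelian variety with good reduction, let $L/K$ be a totally ramified finite Galois extension with group $G$, and let $\rho$ be a non-trivial irreducible rational representation of $G$.
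\begin{enumerate}
\item If $A_\rho(K)$ contains a point of order $p^n$, then $\varphi(p^n)\le qe$.
\item Let $\ell\ne p$ be a prime. If $\rho(G)$ is an $\ell$-group, then $A_\rho(K)[\ell^\infty]\cong A(K)[\ell]$. Otherwise $A_\rho(K)[\ell^\infty]=0$.
\item For every $K$ one can choose $L$, $\rho$, and a geometrically simple $A$ as above so that $A_\rho(K)$ contains a point of order $p^n$ whenever $\varphi(p^n)\le qe$.
\end{enumerate}
\end{theorem}

We next fix $\rho$ and find the condition that should replace \eqref{eq:mel}. Write $\{x\}$ for the fractional part of $x$. For a positive integer $d$ prime to $p$, put
$$\lambda(d)=\min_{\gcd(a,d)=1}\ \max_{i\ge0}\Big\{\frac{ap^i}{d}\Big\}.$$
In particular $\lambda(1)=0$. Let $G_1$ be the wild inertia subgroup of $G$.

\begin{theorem}\label{thm:fixed}
Let $K$, $L$, $G$, and $\rho$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item Assume that the order $m$ of $\rho(G)$ is prime to $p$, and let $n\ge1$. Then $p^n$ occurs for $\rho$ if and only if $e\ge p^{n-1}(p-1)\lambda(m)$.
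\item Let $\rho$ be arbitrary and let $s\in G$ have order $[G:G_1]$. Then $p$ occurs for $\rho$ if and only if $\rho(s)$ has an eigenvalue whose order $d$ satisfies $e\ge(p-1)\lambda(d)$.
\item Assume that $\rho(G)$ is a cyclic $p$-group, let $\ff$ be the conductor exponent of the extension cut out by $\rho$, and let $n\ge2$. Then $p^n$ occurs for $\rho$ if and only if $e\ge p^{n-3}(p-1)^2\ff$.
\end{enumerate}
Every integer that occurs for $\rho$ is realized by a geometrically simple abelian variety.
\end{theorem}

\begin{remark}
For $m>1$ we have $\lambda(m)\ge1/m$, with equality exactly when $m\mid p-1$. Thus Part $(i)$ contains the result of Melistas on points of order $p$. If $p$ is a primitive root modulo $m$, then $\lambda(m)=1-1/m$, and for faithful $\rho$ the bound in \eqref{eq:mel} is multiplied by $m-1$. The statements of Theorem \ref{thm:fixed} about points of order exactly $p$ can also be deduced from Raynaud's description of the simple Galois modules that come from finite flat group schemes \cite[\S3.4]{Ray}. That description does not decide which higher powers of $p$ occur.
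\end{remark}

The two theorems answer the first half of the Question completely.

\begin{corollary}\label{cor:list}
An integer $N>1$ occurs for some pair $(L,\rho)$ over $K$ if and only if one of the following holds.
\begin{enumerate}
\item $N=p^n$ and $\varphi(p^n)\le qe$.
\item $N$ is a prime divisor of $q-1$.
\item $N=\ell p^n$ with $\ell$ prime and $n\ge1$, and $\varphi(p^n)\lambda(\ell^a)\le e$ for some $a\ge1$ with $\ell^a\mid q-1$.
\end{enumerate}
For $K=\Q_p$ these integers are $p$, the prime divisors of $p-1$, and also $2p$ when $p=2$ or $p$ is a Fermat prime.
\end{corollary}

\begin{remark}
Our existence statements do not control $\dim A$. Moreover, for a given wild $\rho$ outside Part $(iii)$ of Theorem \ref{thm:fixed}, we do not give a closed formula for the largest power of $p$ that occurs. Proposition \ref{prop:criterion} below determines this power by a finite computation in all cases.
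\end{remark}

Finally, we give an application to number fields. It refines \cite[Theorems 1.3 and 1.5]{Mel} by bounding the discriminant at primes of good reduction. Let $\zeta_N$ denote a primitive $N$-th root of unity.

\begin{theorem}\label{thm:global}
Let $A$ be an abelian variety over a number field $\mathcal K$ and let $\mathcal L=\mathcal K(\sqrt d)$ be a quadratic extension with relative discriminant $\mathfrak d$. Let $\mathfrak p$ be a prime of good reduction of $A$, and extend its normalized valuation $v_{\mathfrak p}$ to $\overline{\mathcal K}$.
\begin{enumerate}
\item If the quadratic twist $A^d$ has a $\mathcal K$-rational point of order $N$, then $v_{\mathfrak p}(\mathfrak d)\le2v_{\mathfrak p}(\zeta_N^2-1)$.
\item If $A(\mathcal L)_{\tors}/A(\mathcal K)_{\tors}$ has an element of order $N$, then $v_{\mathfrak p}(\mathfrak d)\le2v_{\mathfrak p}(\zeta_N-1)$.
\end{enumerate}
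\end{theorem}

Our method is the following. By Cartier duality, a torsion point on a twist gives an integral polynomial whose values at the conjugates of a uniformizer of $L$ are roots of unity. We obtain the upper bounds by counting the points of the unit disc at which such a polynomial is a root of unity. We obtain the existence statements by writing such polynomials down.

\section{Twists of abelian varieties and roots of unity}

In this section, we translate the Question into an interpolation problem. Let $\Ob$ be the ring of integers of $\Kb$, let $\kb$ be its residue field, and put $\Gamma=\Gal(\Kb/K)$. We extend $v$ to $\Kb$ and write
$$w_n=v(\zeta_{p^n}-1)=\frac{e}{\varphi(p^n)}\qquad(n\ge1).$$
Let $m=[L:K]$ and let $\varpi$ be a uniformizer of $L$, so that $v(\varpi)=1/m$ and $\cO_L=\cO_K[\varpi]$. The groups $G_i$ are the ramification groups in the lower numbering. Recall that $G/G_1$ embeds in $k^\times$ and that $G_i/G_{i+1}$ embeds in $k$ for $i\ge1$ (see \cite[Chapter IV]{Serre}).

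Let $J\subset\Z[G]$ be the annihilator of $\rho$ and put $\Lambda=\Z[G]/J$. We let $\Gamma$ act on $\Lambda$ by left multiplication.

\begin{lemma}\label{lem:points}
For every abelian variety $A/K$ we have
$$A_\rho(K)\cong\Hom_\Gamma(\Lambda,A(\Kb))=\{P\in A(L):JP=0\}.$$
\end{lemma}

\begin{proof}
By the construction of the twist \cite[\S1]{MRS}, we have $A_\rho(\Kb)=I_\rho\otimes A(\Kb)$, where $\gamma\in\Gamma$ sends $x\otimes P$ to $x\gamma^{-1}\otimes\gamma P$. Consider the pairing on $\Z[G]$ that sends $(x,y)$ to the coefficient of $1$ in $xy$. It is perfect, and distinct isotypic components are orthogonal. Hence $I_\rho=J^\perp=\Hom(\Lambda,\Z)$, and $A_\rho(\Kb)\cong\Hom(\Lambda,A(\Kb))$ as $\Gamma$-modules. Now take invariants.
\end{proof}

The module $\Lambda$ does not change when $L$ is replaced by the fixed field of $\ker\rho$. \emph{We therefore assume from now on that $\rho$ is faithful.} If $G=\langle s\rangle$ is cyclic, then $J$ is generated by $\Phi_m(s)$, where $\Phi_m$ is the cyclotomic polynomial. In general, a non-trivial normal subgroup $V$ of $G$ fixes no non-zero vector of $\rho$, so that
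\begin{equation}\label{eq:norm}
\sum_{\tau\in V}\tau\in J.
\end{equation}

\begin{proof}[Proof of Part $(ii)$ of Theorem \ref{thm:main}]
Since $A[\ell^\infty]$ is unramified and $L/K$ is totally ramified, $G$ acts trivially on $A(L)[\ell^\infty]$. If $G_1\ne1$, then Lemma \ref{lem:points} and \eqref{eq:norm} show that $|G_1|$ kills $A_\rho(K)[\ell^\infty]$, so this group is zero. If $G_1=1$, then $G$ is cyclic and $A_\rho(K)[\ell^\infty]$ is the kernel of $\Phi_m(1)$ on $A(K)[\ell^\infty]$. The integer $\Phi_m(1)$ equals $\ell$ if $m$ is a power of $\ell$, and is prime to $\ell$ otherwise.
\end{proof}

\begin{example}
Let $K=\Q_{31}$ and $L=K(\sqrt[5]{31})$. The elliptic curve $A: y^2+y=x^3-x^2$ has good reduction over $K$, and $(0,0)$ has order $5$. Hence $A_\rho(K)$ has a point of order $5$. This shows that in the bound $\ell\le2g+1$ of \cite[Theorem 1.1$(ii)$]{Mel} the integer $g$ has to be read as $\dim A_\rho$, and not as $\dim A$.
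\end{example}

We call a finite $\Gamma$-module \emph{flat} if it is the group of $\Kb$-points of a finite flat commutative group scheme over $\cO_K$. By taking schematic closures, one sees that submodules and quotients of flat modules are flat.

\begin{lemma}\label{lem:embed}
Every flat module $M$ embeds in $A(\Kb)$ for some geometrically simple abelian variety $A/K$ with good reduction.
\end{lemma}

\begin{proof}
By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}, a finite locally free commutative group scheme over a local ring is a closed subgroup of a projective abelian scheme. Thus $M\subset A_0[N]$ for some $N$ and some $A_0\neq 0$ with good reduction. After replacing $A_0$ by $(A_0\times A_0^\vee)^4$, we may assume that $A_0$ is principally polarized \cite{Zar}.

Let $\mathcal H/\Z$ be the quasi-projective fine moduli scheme of principally polarized abelian schemes of this dimension with a linear rigidification \cite[Proposition 7.3]{GIT}. The scheme $\mathcal H_\Q$ is a torsor under a projective linear group over the moduli stack of principally polarized abelian varieties, so it is smooth and geometrically irreducible. The variety $A_0$ is the fiber of the universal family at a point of $\mathcal H(\cO_K)$.

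For all $t$ in a small open neighborhood $U\subset\mathcal H(\cO_K)$ of this point, the fiber $A_t/K$ has good reduction and $A_t[N]\cong A_0[N]$. The second assertion is the implicit function theorem for the finite \'etale $\mathcal H_K$-scheme of isomorphisms between $A_0[N]$ and the universal $N$-torsion. Now $\mathcal H_\Q$ has countably many proper closed subvarieties, and the $K$-points of each are nowhere dense in $U$. By Baire's theorem, some $t\in U$ lies over the generic point of $\mathcal H_\Q$. The generic principally polarized abelian variety is geometrically simple, so we can take $A=A_t$.
\end{proof}

We regard $R=\cO_L\otimes_{\cO_K}\Ob$ as a ring of functions on $G$, with $a\otimes c$ the function $\sigma\mapsto\sigma(a)c$. Thus
$$R=\{\sigma\mapsto F(\sigma\varpi)\;:\;F\in\Ob[X]\}.$$
Equivalently, a function lies in $R$ if and only if its Lagrange interpolation polynomial at the points $\sigma\varpi$ has integral coefficients.

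\begin{lemma}\label{lem:cartier}
Let $M$ be a flat module, let $P\in M$ be fixed by $\Gal(\Kb/L)$, and let $\phi:M\to\Kb^\times$ be a group homomorphism. Then $\sigma\mapsto\phi(\sigma P)$ belongs to $R$.
\end{lemma}

\begin{proof}
Let $\operatorname{Spec}B$ be a finite flat model of $M$. The point $P$ is a homomorphism $B\to\cO_L$. The character $\phi$ is a $\Kb$-point, hence an $\Ob$-point, of the Cartier dual, so it is an element of $B\otimes\Ob$. The image of this element in $\cO_L\otimes\Ob$ is the given function.
\end{proof}

Let $X_\rho$ be the group of all $f\in R$ whose values are roots of unity and which satisfy
$$\prod_{\sigma\in G}f(\sigma)^{a_\sigma}=1\qquad\text{for all }\sum_{\sigma\in G} a_\sigma\sigma\in J.$$

\begin{proposition}\label{prop:criterion}
For a positive integer $N$ the following are equivalent.
\begin{enumerate}
\item $N$ occurs for $\rho$.
\item $\Lambda$ has a flat quotient of exponent $N$.
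\item $X_\rho$ has an element of order $N$.
\end{enumerate}
If these conditions hold, then $N$ is realized by a geometrically simple abelian variety.
\end{proposition}

\begin{proof}
If $A$ has good reduction and $P\in A(L)$ has order $N$ with $JP=0$, then $\Lambda P\subset A[N]$ is flat of exponent $N$. Conversely, embed a flat quotient of $\Lambda$ of exponent $N$ in $A(\Kb)$ as in Lemma \ref{lem:embed}. The image of $1$ is a point of $A(L)$ of order $N$ killed by $J$. By Lemma \ref{lem:points}, this proves the equivalence of $(i)$ and $(ii)$ and the last assertion. Lemma \ref{lem:cartier}, applied to a character of order $N$, shows that $(ii)$ implies $(iii)$.

Assume $(iii)$. Let $\mathcal T=\operatorname{Res}_{\cO_L/\cO_K}\mathbb G_m$, an affine group scheme of finite type over $\cO_K$. We have $\mathcal T(\Ob)=R^\times$, and $\mathcal T(\Kb)=\Hom(\Z[G],\Kb^\times)$ as $\Gamma$-modules. Hence
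$$X_\rho[N]=\mathcal T(\Ob)\cap\Hom(\Lambda/N\Lambda,\Kb^\times)$$
is a finite $\Gamma$-stable group. Its schematic closure in $\mathcal T$ is a flat subgroup scheme. The coordinate ring of this closure is finitely generated over $\cO_K$ and embeds in a finite product of copies of $\Ob$, so it is finite over $\cO_K$. Thus $X_\rho[N]$ is flat. Its Cartier dual is a flat quotient of $\Lambda$ of exponent $N$.
\end{proof}

We will bound $X_\rho$ by means of two facts about polynomials. First, let $H\in\Ob[X]$ be non-zero and let $x\in\Ob$. By Gauss's lemma,
\begin{equation}\label{eq:gauss}
v(H(x))\ge\sum_\beta v(x-\beta),
\end{equation}
where $\beta$ runs over the zeros of $H$ in $\Ob$. All terms of this sum are non-negative. Here and below zeros are counted with multiplicity. The second fact produces zeros in a disc
$$D(a,r)=\{x\in\Kb:v(x-a)\ge r\}.$$

\begin{lemma}\label{lem:degree}
Let $\eta\in\Kb^\times$, and let $x_1,\dots,x_h$ be points of $D=D(a,v(\eta))$ such that the residues $t_i\in\kb$ of $(x_i-a)/\eta$ are distinct. Let $\zeta\ne1$ be a root of unity of $p$-power order. Let $F\in\Kb[X]$ and $c\in\Kb^\times$ satisfy $F(x_i)=c\zeta^{y_i}$, for integers $y_i$ not all divisible by $p$. Let $Y\in\kb[T]$ be the polynomial of degree less than $h$ with $Y(t_i)=y_i$. Then $F-c$ has at least $\deg Y$ zeros in $D$. Moreover:
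\begin{enumerate}
\item If the $y_i$ are not all congruent modulo $p$, then $\deg Y\ge h/p$.
\item If the $t_i$ form an additive group and $p\nmid\sum y_i$, then $\deg Y=h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write
$$\frac{F(a+\eta T)-c}{c(\zeta-1)}=\kappa H(T),$$
where $\kappa\in\Kb^\times$ and $H\in\Ob[T]$ has non-zero reduction $\overline H$. The number of zeros of $F-c$ in $D$ is $\deg\overline H$. At $T=(x_i-a)/\eta$ the left side is integral with residue $y_i$. One of these values is a unit, so $v(\kappa)\le0$. If $v(\kappa)<0$, then $\overline H$ vanishes at every $t_i$ and has degree at least $h$. If $v(\kappa)=0$, then $\overline\kappa\overline H$ agrees with $Y$ at every $t_i$. In both cases $\deg\overline H\ge\deg Y$.

In $(i)$, the non-constant polynomial $Y$ takes some value of $\mathbb F_p$ at least $h/p$ times. In $(ii)$, the product $\prod_{j\ne i}(t_i-t_j)$ does not depend on $i$. By Lagrange's formula, the coefficient of $T^{h-1}$ in $Y$ is then a non-zero multiple of $\sum y_i$.
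\end{proof}

\section{The uniform bound}

In this section, we complete the proof of Theorem \ref{thm:main}. We begin with tame twists, where we obtain the exact answer directly. The construction in the second half of the next proof uses the splitting function of Dwork \cite{Dwork}.

\begin{proof}[Proof of Part $(i)$ of Theorem \ref{thm:fixed}]
We have to show that $p^n$ occurs if and only if $w_n\ge\lambda(m)$. The group $G$ is cyclic and $m\mid q-1$. Choose $\varpi$ with $\varpi^m\in K$. Then $\theta(\sigma)=\sigma\varpi/\varpi$ defines an isomorphism $\theta:G\to\mu_m$. Let $\zeta=\zeta_{p^n}$.

Assume that $f\in X_\rho$ has order $p^n$. Write $f(\sigma)=F(\sigma\varpi)=\zeta^{y(\sigma)}$ with $F\in\Ob[X]$. The reduction $\overline y$ of $y$ modulo $p$ is a non-zero additive map from $\Lambda=\Z[T]/(\Phi_m)$ to $\mathbb F_p$. Since $\Phi_m$ is separable modulo $p$, we can write
$$\overline y=\sum_{0<a<m,\ \gcd(a,m)=1}c_a\overline\theta^{\,a},\qquad c_a\in\kb.$$
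As $\overline y^{\,p}=\overline y$, the set of $a$ with $c_a\ne0$ is stable under multiplication by $p$ modulo $m$. Hence $\sum c_aT^a$ has degree at least $m\lambda(m)$. By Lemma \ref{lem:degree}, the polynomial $F-1$ has at least $m\lambda(m)$ zeros in $D(0,1/m)$. Applying \eqref{eq:gauss} to $F-1$ at a point $\sigma\varpi$ such that $f(\sigma)$ has order $p^n$, we obtain $w_n\ge\lambda(m)$.

Conversely, assume that $w_n\ge\lambda(m)$. Choose $a$ prime to $m$ such that the integers $a_i=m\{ap^i/m\}$ satisfy $a_i/m\le w_n$ for all $i$. Write $q=p^r$ and let $\Tr$ be the trace from $\Q_p(\mu_{q-1})$ to $\Q_p$. The Artin--Hasse series $E(X)=\exp(\sum_{j\ge0}X^{p^j}/p^j)$ lies in $1+X+X^2\Z_p[[X]]$. Hence $\zeta=E(\gamma)$ for some $\gamma\in\Z_p[\zeta]$ with $v(\gamma)=w_n$. Comparing logarithms, we find that
\begin{equation}\label{eq:dwork}
\prod_{i=0}^{r-1}E(t^{p^i}X)=E(X)^{\Tr(t)}\qquad\text{for all }t\in\mu_{q-1}.
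\end{equation}
Fix $t\in\mu_{q-1}$ such that $\Tr(t)$ is a unit, and put $f(\sigma)=\zeta^{\Tr(t\theta(\sigma)^a)}$. This function has order $p^n$. It satisfies the relations given by $J$, because $\theta^a$ sends a generator of $G$ to a root of $\Phi_m$. By \eqref{eq:dwork}, we have $f(\sigma)=F(\sigma\varpi)$ for
$$F(X)=\prod_{i=0}^{r-1}E\big(t^{p^i}\gamma\varpi^{-a_i}X^{a_i}\big).$$
Since $v(\gamma\varpi^{-a_i})\ge0$, this power series has coefficients in the ring of integers of $L(\zeta)$. Weierstrass division by the minimal polynomial of $\varpi$ shows that $f\in R$. Thus $f\in X_\rho$, and $p^n$ occurs by Proposition \ref{prop:criterion}.
\end{proof}

For wild extensions we first fix some notation. Assume that $G_1\ne1$ and that $p^n$ occurs for $\rho$, with $n\ge1$. Put $m_0=[G:G_1]$, a divisor of $q-1$. Let $b\ge1$ be the largest integer with $G_b\ne1$, and put $V=G_b$. For $\sigma\in G$ let
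$$D_\sigma=D\Big(\sigma\varpi,\frac{b+1}{m}\Big).$$
This disc depends only on the coset $V\sigma=\sigma V$, and distinct cosets give disjoint discs. The map that sends $\tau\in V$ to the residue of $(\tau\sigma\varpi-\sigma\varpi)/(\sigma\varpi)^{b+1}$ is an injective homomorphism $V\to k$. Hence $|V|\le q$, and Lemma \ref{lem:degree} applies to the points $\tau\sigma\varpi$ of $D_\sigma$, with residues forming an additive group. By \eqref{eq:norm}, every $f\in X_\rho$ satisfies
\begin{equation}\label{eq:product}
\prod_{\tau\in V}f(\tau\sigma)=1\qquad\text{for all }\sigma\in G.
\end{equation}

Among the flat quotients of $\Lambda$ of exponent $p^n$, choose $M$ of least order. Let $P\in M$ be the image of $1$, and put $W=p^{n-1}M$ and $Q=p^{n-1}P$. The module $W$ is simple, since the quotient of $M$ by a proper submodule of $W$ is still flat of exponent $p^n$. Therefore the normal $p$-subgroup $G_1$ acts trivially on $W$. Since $G/G_1$ is cyclic of order dividing $q-1$, we have $|W|\le q$.

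Every non-trivial character $\psi$ of $W$ extends to a character $\phi$ of $M$. By Lemma \ref{lem:cartier}, the function $f(\sigma)=\phi(\sigma P)$ lies in $X_\rho$, and we have
\begin{equation}\label{eq:f}
f(\sigma)=F(\sigma\varpi)\ \text{ for some }F\in\Ob[X],\qquad f(\sigma)^{p^{n-1}}=\psi(\sigma Q).
\end{equation}

\begin{proof}[Proof of Part $(i)$ of Theorem \ref{thm:main}]
We may assume that $p^n>q$, and we have to show that $w_n\ge1/q$. If $G_1=1$, then $w_n\ge\lambda(m)\ge1/m>1/q$ by the tame case. Assume that $G_1\ne1$, and let $f$ and $F$ be as in \eqref{eq:f}, for a character $\psi$ to be chosen below. The function $f$ is not constant, because it has order $p^n>|V|$ and satisfies \eqref{eq:product}.

For a coset $S\in G/G_1$ and $c\in\Ob$, let $z_S(c)$ be the number of zeros of $F-c$ in $\bigcup_{\sigma\in S}D_\sigma$. Put $z(c)=\sum_Sz_S(c)$. Fix $\sigma\in S$. Every zero $\beta$ counted by $z(c)$ satisfies $v(\sigma\varpi-\beta)\ge1/m$, and those counted by $z_S(c)$ satisfy $v(\sigma\varpi-\beta)\ge2/m$. Hence \eqref{eq:gauss} gives
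\begin{equation}\label{eq:upper}
z(c)+z_S(c)\le m\,v(f(\sigma)-c)\qquad\text{for all }\sigma\in S.
\end{equation}
The following lemma is a bound in the other direction. Put
$$Z=\frac{m}{m_0}\cdot\frac{(q-1)p^n}{q^2}.$$

\begin{lemma}\label{lem:count}
Let $\Omega\subset\mu_{p^n}$ be a coset of some $\mu_{p^i}$, and let $S\in G/G_1$. If $f(\sigma)$ lies in $\Omega$ and has order $p^n$ for every $\sigma\in S$, then $\sum_{c\in\Omega}z_S(c)\ge Z$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Fix $\sigma\in S$. Let $\mu_{p^j}$ be the group generated by the ratios $f(\tau\sigma)/f(\sigma)$ with $\tau\in V$. Then $f(\sigma)\mu_{p^j}\subset\Omega$. By \eqref{eq:product}, the product of these ratios is $f(\sigma)^{-|V|}$, so
$$p^j\ge p^n/|V|\ge p^n/q>1.$$
For each $c\in f(\sigma)\mu_{p^j}$ write $f(\tau\sigma)=c\zeta_{p^j}^{y_\tau}$. By the definition of $j$, the $y_\tau$ are not all congruent modulo $p$.

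Suppose first that $p^j\ge p^{n+1}/q$. By Lemma \ref{lem:degree}$(i)$, each of the $p^j$ polynomials $F-c$ has at least $|V|/p$ zeros in $D_\sigma$. Together they have at least $|V|p^n/q$ zeros there.

Otherwise $p^j=p^n/q$ and $|V|=q$. Each $c$ then has order $p^n$, so $\zeta_{p^j}^{\sum y_\tau}=c^{-q}$ has order $p^j$. Hence $p\nmid\sum y_\tau$. By Lemma \ref{lem:degree}$(ii)$, the polynomials $F-c$ together have at least $(q-1)p^n/q$ zeros in $D_\sigma$.

In both cases we have found at least $|V|(q-1)p^n/q^2$ zeros in $D_\sigma$. Summing over the $m/(m_0|V|)$ cosets of $V$ in $S$ proves the lemma.
\end{proof}

\emph{Case 1: $G$ acts non-trivially on $W$.} A given non-zero element of $W$ is sent to $\zeta_p$ by exactly $|W|/p$ of the $|W|-1$ non-trivial characters of $W$. By averaging, we can choose $\psi$ so that $\psi(\sigma Q)=\zeta_p$ on at least
$$\frac{m_0|W|}{p(|W|-1)}\ge\frac{m_0q}{p(q-1)}$$
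cosets of $G_1$. On these cosets $f$ takes values in $\Omega=\{c:c^{p^{n-1}}=\zeta_p\}$, which is a coset of $\mu_{p^{n-1}}$ consisting of elements of order $p^n$.

The differences $\sigma Q-\sigma'Q$ span a non-zero submodule of $W$, hence all of $W$. So $\psi(\sigma Q)$ is not constant, and $f(\sigma)\notin\Omega$ for some $\sigma$. For this $\sigma$ we have $v(f(\sigma)-c)=w_n$ for all $c\in\Omega$. By \eqref{eq:upper} and Lemma \ref{lem:count},
$$p^{n-1}mw_n\ge\sum_{c\in\Omega}z(c)\ge\frac{m_0q}{p(q-1)}Z=\frac{p^{n-1}m}{q}.$$
Thus $w_n\ge1/q$.

\emph{Case 2: $G$ acts trivially on $W$.} Take any non-trivial $\psi$. Then every value of $f$ has order $p^n$. Let $\mu_{p^i}$ be the group generated by all the ratios $f(\sigma)/f(1)$, so that $i\ge1$, and put $\Omega=f(1)\mu_{p^i}$. The set $\Omega$ is the union of $p$ cosets of $\mu_{p^{i-1}}$, and $f(G)$ meets at least two of them. We claim that
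\begin{equation}\label{eq:claim}
p^imw_i\ge(m_0+1)Z.
\end{equation}

Suppose first that $f(S)$ meets two of these cosets for some $S\in G/G_1$. Then for every $c\in\Omega$ there is $\sigma\in S$ with $v(f(\sigma)-c)=w_i$. By \eqref{eq:upper}, we have $z(c)+z_S(c)\le mw_i$. Summing over $c\in\Omega$ and applying Lemma \ref{lem:count} gives \eqref{eq:claim}.

Suppose next that each $f(S)$ lies in a single coset of $\mu_{p^{i-1}}$. Since $p\nmid m_0$, one of these cosets, say $\Omega'$, contains $f(S)$ for at least $(m_0+1)/p$ of the cosets $S$. Choose $\sigma$ with $f(\sigma)\notin\Omega'$. Then $v(f(\sigma)-c)=w_i$ for all $c\in\Omega'$, and therefore
$$p^{i-1}mw_i\ge\sum_{c\in\Omega'}z(c)\ge\frac{m_0+1}{p}Z.$$
This proves \eqref{eq:claim}.

Finally, $p^iw_i=p^nw_n$ and $m_0\le q-1$, so \eqref{eq:claim} gives
$$w_n\ge\frac{m_0+1}{m_0}\cdot\frac{q-1}{q^2}\ge\frac1q.$$
This completes the proof.
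\end{proof}

\begin{proof}[Proof of Part $(iii)$ of Theorem \ref{thm:main}]
Let $\pi$ be a uniformizer of $K$. Let $x$ be a root of the Eisenstein polynomial $\Psi(X)=X^q-\pi X-\pi$, let $\eta^{q-1}=\pi$, and put $L=K(x,\eta)$. Since $q$ and $q-1$ are coprime, $L/K$ is totally ramified of degree $q(q-1)$. We have
$$\eta^{-q}\Psi(x+\eta T)=T^q-T+\sum_{0<j<q}\binom qj\Big(\frac x\eta\Big)^{q-j}T^j.$$
Every coefficient in the last sum has valuation at least $e-1/q>0$. By Hensel's lemma, the roots of $\Psi$ are elements $x+\eta T_t$ of $L$, indexed by $t\in k$, where $T_t$ has residue $t$. As $\mu_{q-1}\subset K$, the extension $L/K$ is Galois. We also see that $v(\Psi'(x))=(q-1)v(\eta)=1$.

The group $\Gal(L/K(x))$ multiplies $\eta$ by all elements of $\mu_{q-1}$, so it permutes the roots other than $x$ transitively. Hence $G=\Gal(L/K)$ acts doubly transitively on the set $\Sigma$ of roots of $\Psi$. Let $B$ be the quotient of the permutation module $\Z[\Sigma]$ by the sum of its basis elements. Then $\rho=B\otimes\Q$ is a non-trivial irreducible representation of $G$.

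Let $n\ge1$ be the largest integer with $\varphi(p^n)\le qe$, and let $\zeta=\zeta_{p^n}$. Either $\zeta^q=1$ or $v(\zeta^q-1)=qw_n\ge1$. Therefore
$$F(X)=\zeta+\zeta\,\frac{\zeta^{-q}-1}{\Psi'(x)}\cdot\frac{\Psi(X)}{X-x}$$
lies in $\Ob[X]$. Since $x\in\cO_L$, the function $f(\sigma)=F(\sigma x)$ lies in $R$.

The polynomial $F$ takes the value $\zeta^{1-q}$ at $x$ and the value $\zeta$ at the other $q-1$ roots. The product of these values is $1$, so they define a character of $B$. Since $J$ kills $B$, the function $f$ belongs to $X_\rho$. It has order $p^n$, and Proposition \ref{prop:criterion} provides the required abelian variety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Theorem \ref{thm:main} settles the powers of $p$. If any other $N$ occurs for $\rho$, then Part $(ii)$ of that theorem shows that $N=\ell p^n$ for a prime $\ell\ne p$ and some $n\ge0$, and that $G$ has order $\ell^a$ dividing $q-1$. Conversely, for every such $\ell^a>1$ the extension $K(\pi^{1/\ell^a})/K$ is cyclic and totally ramified. For its faithful irreducible rational representation $\rho$, the constant function $\zeta_\ell$ lies in $X_\rho$. Since $X_\rho$ is an abelian group, $\ell p^n$ occurs for $\rho$ exactly when $p^n$ does. Now apply Part $(i)$ of Theorem \ref{thm:fixed}. For $K=\Q_p$ we have $\lambda(\ell^a)=\ell^{-a}$, so condition $(iii)$ of the corollary means that $n=1$ and $\ell^a=p-1$.
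\end{proof}

\section{Individual wild twists and an application to torsion growth}

In this section, we finish the proof of Theorem \ref{thm:fixed} and then turn to quadratic extensions of number fields. The last assertion of Theorem \ref{thm:fixed} is already contained in Proposition \ref{prop:criterion}.

\begin{proof}[Proof of Part $(ii)$ of Theorem \ref{thm:fixed}]
Every simple module over the finite ring $\Lambda/p\Lambda$ is a quotient of that ring. By Proposition \ref{prop:criterion}, it follows that $p$ occurs for $\rho$ if and only if some composition factor of $\Lambda/p\Lambda$ is flat. The group $G_1$ acts trivially on these factors, so they are determined by the characteristic polynomial of $s$ on $\Lambda$.

The irreducible factors of this polynomial over $\Q$ are the $\Phi_d$, where $d$ runs over the orders of the eigenvalues of $\rho(s)$. Hence the composition factors of $\Lambda/p\Lambda$ are those of the modules $\mathbb F_p[T]/(\Phi_d)$, on which $G_1$ acts trivially and $s$ acts as $T$. For $d>1$, apply the equivalence above and Part $(i)$ to the irreducible rational representation of $G/G_1$ with image of order $d$. We find that $\mathbb F_p[T]/(\Phi_d)$ has a flat composition factor if and only if $e\ge(p-1)\lambda(d)$. The same holds for $d=1$, since $\Z/p\Z$ is flat.
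\end{proof}

For Part $(iii)$, let $G=\langle s\rangle$ have order $m=p^r$. Put $h=m/p$ and $v_L=mv$. Let $b_0<\dots<b_{r-1}=b$ be the lower ramification breaks, so that $v_L(s^i\varpi-\varpi)=1+b_{\ord_p(i)}$ for $0<i<m$. By the Hasse--Arf theorem \cite[Chapter IV, \S3]{Serre}, the upper breaks are integers, that is, $b_j\equiv b_{j-1}\pmod{p^j}$. Put
$$\delta=\sum_{0<i<m}v_L(s^i\varpi-\varpi),\qquad\delta'=\sum_{0<i<h}v_L(s^i\varpi-\varpi).$$
Then $\delta$ is the exponent of the different of $L/K$. We have $\delta=p\delta'+(p-1)(b+1)$ and $m\ff=\sum_{i=0}^b|G_i|=\delta+b+1$. It follows that
\begin{equation}\label{eq:delta}
h\ff=\delta'+b+1,\qquad\delta-\delta'=(p-1)h\ff.
\end{equation}

\begin{lemma}\label{lem:partial}
Assume that $\ff\le pe/(p-1)$, and put $\xi=1+s+\dots+s^{h-1}$. If $y\in L$ and $v_L(y)\ge-\delta$, then $v_L(\xi y)\ge\delta'-\delta$.
\end{lemma}

\begin{proof}
For $r=1$ we have $\xi=1$ and $\delta'=0$. Assume that $r\ge2$ and put $b'=b_{r-2}$. We first show that
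\begin{equation}\label{eq:gap}
b-b'\ge\delta'.
\end{equation}
Let $u'<u=\ff-1$ be the last two upper breaks. The reciprocity map carries the unit filtration of $K$ onto the upper filtration of $G$, so raising units to the $p$-th power gives $u\ge\min(pu',u'+e)$. If $u<pu'$, then $u'+e\le u<pu'$, and hence $u>pe/(p-1)$, contrary to our assumption. So $u\ge pu'$. Now $b-b'=h(u-u')$, and \eqref{eq:delta} gives $\delta'=h(u'+1)-(b'+1)$. For odd $p$ we have $u-u'\ge u'+1$. For $p=2$ we have $u-u'\ge u'$, and $b'+1\ge h$ by the Hasse--Arf congruences. In both cases \eqref{eq:gap} follows.

Next we recall an argument of Sen \cite{Sen}. The elements $z_j=\prod_{0\le i<j}s^i\varpi$, for $0\le j<m$, form a $K$-basis of $L$ with $v_L(z_j)=j$. For $j>0$ we have $v_L(sz_j-z_j)=j+b_{\ord_p(j)}$. By the Hasse--Arf congruences, these $m-1$ integers are distinct modulo $m$. Expanding $z\in L^\times$ in this basis, we find that
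\begin{equation}\label{eq:sen}
v_L(z)\ge v_L(sz-z)-b'\qquad\text{whenever }h\nmid v_L(z).
\end{equation}

Let $\Psi(X)=\prod_{0\le i<h}(X-s^i\varpi)=\sum_j a_jX^j$. From
$$s\Psi-\Psi=(\varpi-s^h\varpi)\prod_{0<i<h}(X-s^i\varpi)$$
we get $v_L(sa_j-a_j)\ge b+h-j$. Consider the non-zero terms of $\Psi'(\varpi)=\sum_{j=1}^hja_j\varpi^{j-1}$. Those with $h\nmid v_L(a_j)$ have valuation at least $\delta'$, by \eqref{eq:sen} and \eqref{eq:gap}. The others have valuation congruent to $j-1$ modulo $h$, so their valuations are distinct. Since $v_L(\Psi'(\varpi))=\delta'$, all the terms have valuation at least $\delta'$.

Thus $\Psi'(\varpi T)\in\varpi^{\delta'}\cO_L[T]$, while $\varpi^{-h}\Psi(\varpi T)$ is a monic polynomial in $\cO_L[T]$. Substituting $X=\varpi T$ in
$$\frac{\Psi'(X)}{\Psi(X)}=\sum_{j\ge0}\xi(\varpi^j)X^{-j-1},$$
we obtain $v_L(\xi(\varpi^j))\ge j+1+\delta'-h$. By $K$-linearity, $z=\xi y$ satisfies $v_L(z)>\delta'-\delta-h$.

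We may assume that $z\ne0$. If $h\mid v_L(z)$, we are done, because $h\mid\delta-\delta'$ by \eqref{eq:delta}. Otherwise, we use that $sz-z=s^hy-y$ has valuation at least $b-\delta$. Then \eqref{eq:sen} and \eqref{eq:gap} give $v_L(z)\ge b-b'-\delta\ge\delta'-\delta$.
\end{proof}

\begin{proof}[Proof of Part $(iii)$ of Theorem \ref{thm:fixed}]
We have to show that $p^n$ occurs if and only if $w_{n-1}\ge(p-1)\ff/p$. Here $V=\langle s^h\rangle$ has order $p$, and $J$ is generated by $\sum_{\tau\in V}\tau$.

Assume that $p^n$ occurs, and take $f$ and $F$ as in \eqref{eq:f}. Since $G=G_1$ acts trivially on $W$, we have $f(\sigma)=c\zeta_{p^{n-1}}^{y(\sigma)}$, where $c=f(1)$ has order $p^n$. By \eqref{eq:product}, the sum of $y$ over any coset of $V$ is prime to $p$. Lemma \ref{lem:degree}$(ii)$ shows that $F-c$ has at least $p-1$ zeros in each disc $D_\sigma$. Moreover, $v(F(x)-c)=w_{n-1}$ for some conjugate $x$ of $\varpi$. Now \eqref{eq:gauss} gives
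$$w_{n-1}\ge\frac{p-1}{p}\sum_{\sigma\in G}\min\Big(v(x-\sigma x),\frac{b+1}{m}\Big)=\frac{p-1}{p}\cdot\frac{\delta+b+1}{m}=\frac{p-1}{p}\,\ff.$$

Conversely, assume that $w_{n-1}\ge(p-1)\ff/p$. Since $w_{n-1}\le e$, Lemma \ref{lem:partial} applies. Let $\zeta=\zeta_{p^n}$, and define $f(s^i)=\zeta^{1-p}$ for $0\le i<h$ and $f(s^i)=\zeta$ for $h\le i<m$. This function has order $p^n$ and satisfies \eqref{eq:product}, so it remains to show that $f\in R$. By duality for the trace form, this holds if $\sum_\sigma f(\sigma)\sigma(y)\in\Ob$ for every $y$ in the inverse different of $L/K$. We have
$$\sum_{\sigma\in G}f(\sigma)\sigma(y)=\zeta\Tr_{L/K}(y)+\zeta(\zeta^{-p}-1)\,\xi y.$$
The first term is integral. By Lemma \ref{lem:partial} and \eqref{eq:delta}, the second has valuation at least $w_{n-1}-(p-1)\ff/p\ge0$. Hence $f\in X_\rho$, and $p^n$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
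We may assume that $\mathfrak p$ ramifies in $\mathcal L$. Let $L/K$ be the completed extension and write $G=\{1,\sigma\}$. Since $(\varpi-\sigma\varpi)^2$ generates the discriminant of $L/K$, we have
$$R=\{(a,a')\in\Ob\times\Ob\;:\;2v(a-a')\ge v_{\mathfrak p}(\mathfrak d)\}.$$

\emph{Proof of Part $(i)$:} For the non-trivial character $\rho$ of $G$, the group $X_\rho$ consists of the pairs $(\zeta,\zeta^{-1})$ of roots of unity that lie in $R$. By Proposition \ref{prop:criterion}, the integer $N$ occurs for $\rho$ if and only if $v_{\mathfrak p}(\mathfrak d)\le2v(\zeta_N^2-1)$. This proves Part $(i)$ and shows that it is optimal locally.

\emph{Proof of Part $(ii)$:} Let $P\in A(\mathcal L)_{\tors}$ have order $N$ modulo $A(\mathcal K)_{\tors}$. Then $P-\sigma P$ has order $N$. The $\Gamma$-module generated by $P$ is flat, and it has a character $\phi$ with $\phi(P-\sigma P)=\zeta_N$. By Lemma \ref{lem:cartier}, the pair $(\phi(P),\phi(\sigma P))$ lies in $R$, which is the required inequality.
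\end{proof}

We close with the case $\mathcal K=\Q$. For elliptic curves, Part $(ii)$ below is known; see \cite[Theorem 2]{PM} and the reference given there.

\begin{corollary}
Let $A/\Q$ be an abelian variety, let $d\ne1$ be a square-free integer, and let $p$ be a prime of good reduction of $A$ that ramifies in $\Q(\sqrt d)$.
\begin{enumerate}
\item The group $A^d(\Q)_{\tors}$ is killed by $6$ if $p=3$, by $4$ if $p=2$ and $d$ is odd, and by $2$ in all other cases.
\item If $p\mid d$ and $p\ne3$, then $A(\Q(\sqrt d))_{\tors}=A(\Q)_{\tors}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The valuation $v_p(\mathfrak d)$ is $1$ for odd $p$. For $p=2$ it is $2$ if $d$ is odd and $3$ if $d$ is even. For a root of unity $\zeta\ne1$, the number $2v_p(\zeta-1)$ equals $2/\varphi(p^n)$ if $\zeta$ has order $p^n$, and equals $0$ if its order is not a power of $p$. Both parts now follow from Theorem \ref{thm:global}.
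\end{proof}

\end{document}
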